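\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\E}{\mathcal{E}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\pes}{\textsc{pes}}
\newcommand{\hhpb}{\sim_{\mathit{hhp}}}
\newcommand{\true}{\mathsf{T}}
\newcommand{\act}{\mathsf{a}}
\newcommand{\fv}{\mathit{fv}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\cause}[1]{\lceil #1\rceil}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\bind}{(\vec{x},\overline{\vec{y}}<\act\,z)}

\title{A Short Proof of the Logical Characterisation of\\
Hereditary History Preserving Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baldan and Crafa showed that their logic for true concurrency
characterises hereditary history preserving bisimilarity on image
finite prime event structures. We give a short proof from the
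definitions. The original argument relies on a representation of
bisimulations as event structures. We replace it by the observation
that a hereditary history preserving bisimulation is a guarded
bisimulation, with the finite consistent sets as guards. Invariance of
the logic then follows by a symmetric induction. In the other
direction, both transfer conditions come from one equality between
sets of types. Only one of the two structures has to be image finite,
and neither has to be countable.
\end{abstract}

\section{Introduction}

A behavioural equivalence is well explained by a logic which separates
exactly the inequivalent systems. In interleaving semantics the model
result is the Hennessy-Milner theorem~\cite{HM}. When causality and
concurrency are observable, a central place is held by hereditary
history preserving (hhp-)bisimilarity~\cite{Bed,JNW,GG}. Baldan and
Crafa~\cite{BC} introduced a logic $\lc$ in which a future event can be
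bound to a variable and executed later. Their main theorem says that
two image finite prime event structures are hhp-bisimilar if and only
if they satisfy the same closed formulae of $\lc$.

The longer half of their proof shows that hhp-bisimilarity preserves
formulae. The obstacle is that a bisimulation matches events which have
been executed, while a formula also speaks of future events, possibly
in conflict with events it has mentioned before. In~\cite{BC} this is
overcome by a representation result of~\cite{Bed,GG}: the bisimulation
is made into a third event structure, which projects onto the two given
ones. Satisfaction is then transported along a projection. Since a
projection need not be invertible, each modality requires two different
arguments.

In this paper we show that no global map between event structures is
needed. The current configuration and the events named by the free
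variables always fit into one finite configuration, so one isomorphism
of the bisimulation suffices to translate them. When a new event is
bound, we restrict that isomorphism to the part still needed and extend
it to the new event. This is the back-and-forth step of guarded
logics~\cite{ABN,GO}, and for hhp-bisimulations it takes three lines to
justify (Lemma~\ref{le:guard}). Isomorphisms are invertible, so one
implication per modality is enough. Their domains and ranges are
consistent, so the legality conditions in the semantics hold
automatically.

The other half remains an argument in the style of Hennessy and Milner,
which we also make symmetric. It uses only the fragment of $\lc$
without dependency constraints, and so it gives the sharper
characterisation of~\cite{BC2} as well. No result from the literature
is assumed in either half.

Sections~\ref{se:back} and~\ref{se:logic} fix the definitions.
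Section~\ref{se:char} contains the whole proof, and
Section~\ref{se:concl} compares it with earlier work.

\section{Background}
\label{se:back}

We recall the models and the equivalence. The definitions are those
of~\cite{BC}, except that we make no standing assumption of
countability or image finiteness.

\subsection{Event structures}

Fix a set $\Lambda$ of labels.

\begin{definition}[prime event structure~\cite{NPW}]
A \emph{prime event structure} ({\pes})
$\E=\langle E,\leq,\#,\lambda\rangle$ consists of a set $E$ of events,
a labelling $\lambda:E\to\Lambda$, a partial order $\leq$
(\emph{causality}) in which each event has finitely many predecessors,
and an irreflexive symmetric relation $\#$ (\emph{conflict}) such that
$e\mathrel{\#}e'\leq e''$ implies $e\mathrel{\#}e''$.
\end{definition}

A set of events is \emph{consistent} if no two of its elements are in
conflict. Two events are \emph{concurrent}, $e\parallel e'$, if they
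are incomparable and not in conflict. For $X\subseteq E$, the notations
$X<e$ and $X\parallel e$ are read elementwise, and $\cause{X}$ is the
downward closure of $X$.

\begin{definition}[configuration, enabling]
A \emph{configuration} is a finite consistent set $C$ with
$\cause{C}=C$. An event $e$ is \emph{enabled} at $C$ if $e\notin C$ and
$C\cup\{e\}$ is a configuration. A {\pes} is \emph{image finite} if
each configuration enables finitely many events of each label.
\end{definition}

By an \emph{isomorphism} we always mean a bijection between two
configurations which preserves labels and preserves and reflects
causality. We identify it with its graph. Three elementary facts will
be used.
\begin{description}
\item[(F1)] If $X$ is finite and consistent, then $\cause{X}$ is a
  configuration, since a conflict in $\cause{X}$ would be inherited by
  $X$. In particular, an event is not in conflict with its causes.
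\item[(F2)] If $B\subseteq D$ are configurations, then $D$ is reached
  from $B$ by adding one enabled event at a time: list $D\setminus B$
  with causes first.
\item[(F3)] If $f:D_1\to D_2$ is an isomorphism and $B\subseteq D_1$,
  then $B$ is a configuration iff $f(B)$ is. Indeed, the configurations
  contained in $D_i$ are the downward closed subsets of the poset $D_i$.
\end{description}

\subsection{Hereditary history preserving bisimilarity}

A triple $(D_1,f,D_2)$ in the notation of~\cite{BC} is determined by
$f$, so bisimulations can be presented as sets of isomorphisms.

\begin{definition}[hhp-bisimulation]
A \emph{hhp-bisimulation} between $\E_1$ and $\E_2$ is a set $R$ of
isomorphisms, from configurations of $\E_1$ to configurations of
$\E_2$, such that for every $f:D_1\to D_2$ in $R$:
\begin{description}
\item[(down)] $f_{|B}\in R$ for each configuration $B\subseteq D_1$;
\item[(forth)] for each $e_1$ enabled at $D_1$ there is $e_2$ enabled
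  at $D_2$ with $f\cup\{(e_1,e_2)\}\in R$;
\item[(back)] for each $e_2$ enabled at $D_2$ there is $e_1$ enabled at
  $D_1$ with $f\cup\{(e_1,e_2)\}\in R$.
\end{description}
We write $\E_1\hhpb\E_2$ if some hhp-bisimulation contains the empty
map.
\end{definition}

By (F3), the inverses of the maps in $R$ form a hhp-bisimulation
between $\E_2$ and $\E_1$.

\section{The logic of Baldan and Crafa}
\label{se:logic}

This section recalls the syntax and semantics of $\lc$ from~\cite{BC}.
Variables come from a countably infinite set $\mathit{Var}$, and
$\vec{x},\vec{y}$ are finite tuples of variables, also read as sets.

\begin{definition}[syntax]
The formulae of $\lc$ are given by the following grammar, with
$\act\in\Lambda$:
\[
\varphi\ ::=\ \true\ \mid\ \varphi\land\varphi\ \mid\ \neg\varphi\
\mid\ \bind\,\varphi\ \mid\ \ex{z}\,\varphi .
\]
Free variables are as usual for the propositional operators, and
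\[
\fv(\bind\,\psi)=\vec{x}\cup\vec{y}\cup(\fv(\psi)\setminus\{z\}),
\qquad
\fv(\ex{z}\,\psi)=\fv(\psi)\cup\{z\}.
\]
A binder with $\vec{x}$ and $\vec{y}$ empty is written $(\act\,z)$. The
fragment in which all binders have this form is denoted by $\lc_0$.
\end{definition}

An \emph{environment} is a function $\eta:\mathit{Var}\to E$. For a
configuration $C$, the pair $(C,\eta)$ is \emph{legal} for $\varphi$ if
$C\cup\eta(\fv(\varphi))$ is consistent.

\begin{definition}[semantics]
In a given {\pes}, the relation $C\models_\eta\varphi$ is defined by
cases on $\varphi$.
\begin{itemize}
\item For $\true$, it always holds.
\item For $\psi_1\land\psi_2$, it holds if $(C,\eta)$ is legal for
  $\varphi$, $C\models_\eta\psi_1$ and $C\models_\eta\psi_2$.
\item For $\neg\psi$, it holds if $(C,\eta)$ is legal for $\varphi$ and
  $C\not\models_\eta\psi$.
\item For $\bind\,\psi$, it holds if $(C,\eta)$ is legal for $\varphi$
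  and there is a \emph{witness}: an event $e\notin C$, in conflict with
  no event of $C\cup\eta(\fv(\psi)\setminus\{z\})$, such that
  \[
  \lambda(e)=\act,\qquad \eta(\vec{x})<e,\qquad
  \eta(\vec{y})\parallel e,\qquad C\models_{\eta[z\mapsto e]}\psi .
  \]
\item For $\ex{z}\,\psi$, it holds if $\eta(z)$ is enabled at $C$ and
  $C\cup\{\eta(z)\}\models_\eta\psi$.
\end{itemize}
The {\pes} \emph{satisfies} a closed formula $\varphi$ if
$\emptyset\models_\eta\varphi$ for some $\eta$.
\end{definition}

Inductively, each clause reads $\eta$ only on $\fv(\varphi)$, so for a
closed formula the choice of $\eta$ is immaterial.

The empty {\pes} has no environments. It is the only {\pes} which does
not satisfy $\true$, and the only one with no event enabled at
$\emptyset$. It is thus equivalent only to itself, both logically and
behaviourally, and from now on all {\pes}s are nonempty.

\section{A direct proof of the characterisation}
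\label{se:char}

Write $\E_1\equiv_{\lc}\E_2$ when the two {\pes}s satisfy the same
closed formulae of $\lc$, and similarly for $\lc_0$. We begin by
extracting a bisimulation from logical equivalence.

\begin{proposition}[from formulae to bisimulations]
\label{pr:complete}
If $\E_1\equiv_{\lc_0}\E_2$ and at least one of the two {\pes}s is
image finite, then $\E_1\hhpb\E_2$.
\end{proposition}

\begin{proof}
For a finite set $V$ of variables with $\eta(V)$ consistent, define the
\emph{type}
\[
\tp_V(\eta)=\{\psi\in\lc_0\mid \fv(\psi)\subseteq V
\text{ and }\emptyset\models_\eta\psi\}.
\]
The pair $(\emptyset,\eta)$ is legal for all formulae with free
variables in $V$, so membership in a type obeys the classical rules for
$\neg$ and $\land$. Let $R$ consist of the isomorphisms which can be
written as
\[
f=\{(\eta_1(v),\eta_2(v))\mid v\in V\}
\qquad\text{with}\qquad \tp_V(\eta_1)=\tp_V(\eta_2).
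\]
Taking $V=\emptyset$ shows that $R$ contains the empty map. Replacing
$V$ by $V\cap\eta_1^{-1}(B)$ proves (down).

For (forth) and (back), fix such an $f:D_1\to D_2$, together with
$V,\eta_1,\eta_2$ and a variable $z\notin V$. Given a configuration
$B\subseteq D_1$, list it as $\eta_1(v_1),\dots,\eta_1(v_n)$ with
$v_k\in V$, without repetitions and with causes first. Put
\[
\theta_B=\ex{v_1}\cdots\ex{v_n}\ex{z}\,\true .
\]
By (F2) and (F3), $\emptyset\models_{\eta_1[z\mapsto e]}\theta_B$ iff
$e$ is enabled at $B$, and
$\emptyset\models_{\eta_2[z\mapsto e]}\theta_B$ iff $e$ is enabled at
$f(B)$. Now fix a label $\act$ and, for $i=1,2$, let
\[
S_i=\{\,\tp_{V\cup\{z\}}(\eta_i[z\mapsto e])\mid
e\text{ is enabled at }D_i\text{ and has label }\act\,\}.
\]

\emph{We claim that $S_1=S_2$.} For $\psi\in\lc_0$ with
$\fv(\psi)\subseteq V\cup\{z\}$ we have
\[
\psi\in\textstyle\bigcup S_i
\qquad\text{iff}\qquad
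(\act\,z)(\theta_{D_1}\land\psi)\in\tp_V(\eta_i).
\]
Indeed, $\theta_{D_1}$ forces a witness $e$ to be enabled at $D_i$, and
for such an $e$ all consistency requirements hold because
$D_i\cup\{e\}$ is a configuration. Hence $\bigcup S_1=\bigcup S_2$.

One of the two sets, say $S_2$, is finite. Suppose that
$t\in S_1\setminus S_2$. For each $s\in S_2$ choose
$\psi_s\in t\setminus s$, negating a separating formula if necessary.
The conjunction of the $\psi_s$ (which is $\true$ if $S_2=\emptyset$)
lies in $\bigcup S_1$ but not in $\bigcup S_2$, a contradiction. So
$S_1\subseteq S_2$. Then $S_1$ is finite too, and the same argument
gives $S_2\subseteq S_1$.

By the claim, every event enabled at $D_1$ or at $D_2$ belongs to a
pair $(e_1,e_2)$ of events, enabled at $D_1$ and $D_2$ respectively,
with the same label and the same type. The formulae $\theta_B$ show
that, for configurations $B\subseteq D_1$, the event $e_1$ is enabled
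at $B$ iff $e_2$ is enabled at $f(B)$. The least configuration enabling
$e_i$ is its set of strict causes, which lies in $D_i$. Thus $f$ maps
the strict causes of $e_1$ onto those of $e_2$. As $e_i$ is maximal in
$D_i\cup\{e_i\}$, the map $f\cup\{(e_1,e_2)\}$ is an isomorphism. It
belongs to $R$, by way of $V\cup\{z\}$ and the environments
$\eta_i[z\mapsto e_i]$.
\qed
\end{proof}

The converse rests on the fact that an isomorphism in a
hhp-bisimulation can be moved onto any finite consistent set, keeping
its values on the overlap.

\begin{lemma}[consistent sets as guards]
\label{le:guard}
Let $R$ be a hhp-bisimulation, $f\in R$, and let $X\subseteq E_1$ be
finite and consistent. Then some $g\in R$ is defined on all of $X$ and
agrees with $f$ on $X\cap\dom(f)$.
\end{lemma}

\begin{proof}
By (F1), $\cause{X}$ is a configuration, hence so is
$B=\cause{X}\cap\dom(f)$. By (down), $f_{|B}\in R$. By (F2) and
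repeated use of (forth), $f_{|B}$ extends to some $g\in R$ with domain
$\cause{X}$.
\qed
\end{proof}

In the next statement the domain of $f$ may be larger than the current
configuration. This is what allows the induction to handle events which
have been bound but not executed.

\begin{proposition}[invariance]
\label{pr:sound}
Let $R$ be a hhp-bisimulation between $\E_1$ and $\E_2$, let
$\varphi\in\lc$, and let $C_i$ and $\eta_i$ be a configuration and an
environment of $\E_i$. Suppose that some $f\in R$ is defined on
$C_1\cup\eta_1(\fv(\varphi))$ and satisfies
\[
f(C_1)=C_2,\qquad f(\eta_1(v))=\eta_2(v)\quad
\text{for all }v\in\fv(\varphi).
\]
Then $C_1\models_{\eta_1}\varphi$ iff $C_2\models_{\eta_2}\varphi$.
\end{proposition}

\begin{proof}
We use induction on $\varphi$, for all the other data at once. Both
pairs $(C_i,\eta_i)$ are legal for $\varphi$, since the domain and the
range of $f$ are consistent. The propositional cases are therefore
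immediate, using the same $f$. For the modalities it suffices to argue
from left to right, as the maps in $R$ can be inverted. So let
$C_1\models_{\eta_1}\varphi$.

\begin{itemize}
\item $\varphi=\ex{z}\,\psi$.
  The event $e=\eta_1(z)$ lies in $\dom(f)$ and is enabled at $C_1$. By
  (F3), $f(e)=\eta_2(z)$ is enabled at $C_2$. The inductive hypothesis,
  with the same $f$, turns $C_1\cup\{e\}\models_{\eta_1}\psi$ into
  $C_2\cup\{f(e)\}\models_{\eta_2}\psi$.

\smallskip
\item $\varphi=\bind\,\psi$.
  Let $e$ be a witness and put
  $Y=C_1\cup\eta_1(\fv(\varphi))\subseteq\dom(f)$. The conditions on a
  witness exclude any conflict between $e$ and $Y$ (for
  $\eta_1(\vec{x})$, by (F1)). So Lemma~\ref{le:guard} gives $g\in R$,
  defined on $Y\cup\{e\}$ and equal to $f$ on $Y$.

  We check that $g(e)$ is a witness in $\E_2$. It lies in the range of
  $g$ together with $g(Y)=C_2\cup\eta_2(\fv(\varphi))$, so it is in
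  conflict with none of these events. Since $g$ is an isomorphism,
  $g(e)$ is outside $C_2$, has label $\act$, and satisfies
  $\eta_2(\vec{x})<g(e)$ and $\eta_2(\vec{y})\parallel g(e)$. Finally,
  $\fv(\psi)\subseteq\fv(\varphi)\cup\{z\}$, so the inductive
  hypothesis, with $g$, turns $C_1\models_{\eta_1[z\mapsto e]}\psi$
  into $C_2\models_{\eta_2[z\mapsto g(e)]}\psi$.
  \qed
\end{itemize}
\end{proof}

\paragraph{Remark.}
In general $g$ cannot be an extension of $f$. The {\pes} $a+b$, with
two conflicting events, satisfies
$(\act\,x)(\ex{x}\true\land(\mathsf{b}\,y)\true)$. Once $x$ is bound,
the domain of $f$ contains $a$, and no extension of $f$ is defined on
$b$. But $x$ is not free in $(\mathsf{b}\,y)\true$, so $a$ can be
dropped first. This dropping is the only use of (down) in the proof.

\medskip
The two propositions combine into the characterisation. For two
countable image finite {\pes}s, the equivalence of (1) and (2) below is
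the main theorem of~\cite{BC}.

\begin{theorem}[hhp-bisimilarity]
Let $\E_1$ and $\E_2$ be {\pes}s, at least one of them image finite.
The following are equivalent:
\[
(1)\ \ \E_1\hhpb\E_2,\qquad
(2)\ \ \E_1\equiv_{\lc}\E_2,\qquad
(3)\ \ \E_1\equiv_{\lc_0}\E_2 .
\]
\end{theorem}

\begin{proof}
For $(1)\Rightarrow(2)$, apply Proposition~\ref{pr:sound} to closed
formulae, with $f$, $C_1$ and $C_2$ empty. Next, $(2)\Rightarrow(3)$
since $\lc_0\subseteq\lc$. Finally, $(3)\Rightarrow(1)$ is
Proposition~\ref{pr:complete}.
\qed
\end{proof}

\section{Conclusions: related work}
\label{se:concl}

We have derived the characterisation of hhp-bisimilarity from one
finiteness argument and one symmetric induction. The main saving
over~\cite{BC} is in the invariance half. There, one builds a {\pes}
whose events are isomorphisms between histories, and imports
from~\cite{Bed,GG} that its projections are surjective, preserve
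causality and concurrency, and induce hhp-bisimulations. The induction
which follows treats the two implications separately for each modality,
checks legality at each step, and must still lift a witness along a
sequence of transitions. Only this last ingredient survives here, as
the final sentence of the proof of Lemma~\ref{le:guard}.

Lemma~\ref{le:guard} is the forth condition of the guarded
bisimulations of Andr\'eka, van Benthem and N\'emeti~\cite{ABN}, with
finite consistent sets in the role of guarded sets; see~\cite{GO} for a
survey. Proposition~\ref{pr:sound} follows the usual invariance
argument for guarded logics. It is also close in spirit to the event
identifier logic of Phillips and Ulidowski~\cite{PU}, where free
identifiers must denote events of the current configuration, so that an
isomorphism acts on environments. For $\lc$ that requirement fails, and
the domain of $f$ takes the place of the current configuration.

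The ideas in Proposition~\ref{pr:complete} have earlier sources. The
finite conjunction of separating formulae is that of~\cite{HM}.
Evaluating at the empty configuration, and testing enabledness by a
string of execution modalities, come from~\cite{BC}. That binding and
executing events suffice, without dependency constraints, is due
to~\cite{BC2}. That finiteness is needed on one side only is familiar
in the interleaving setting, compare~\cite{vG}. Our change is to let
each isomorphism carry its own finite naming of events. The proof
in~\cite{BC} names all the events of $\E_1$ in advance, which uses
countability and leaves (back) to a second, analogous argument. Here
(forth) and (back) both follow from $S_1=S_2$.

Later work carries the characterisation to other settings. Baldan,
Gorla, Padoan and Salvo treat configuration structures~\cite{BGPS1} and
a wider spectrum of equivalences~\cite{BGPS2}. Zouari, van Glabbeek and
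Ziemia\'nski~\cite{ZGZ} characterise hhp-bisimilarity of higher
dimensional automata by a different, path-based logic. Our step-by-step
comparison is with the arXiv version of~\cite{BC}. We have not been
able to compare with the proofs in~\cite{BC2,BGPS1,BGPS2}, and we claim
no priority for individual steps which may also occur there.

\end{document}
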